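\documentclass[11pt]{article}
\usepackage[a4paper,top=2.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
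\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\rmO\Bigl(\frac{\ln^2x}{x}\Bigr)}

\title{An elementary asymptotic analysis of the Fredholm determinant\\
of the time-dependent generalized sine kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"ohmann, Kozlowski and Minin have determined the large-$x$ behaviour,
including the constant, of a Fredholm determinant that enters the dynamical
correlation functions of the Lieb--Liniger gas. We give a short proof of their
three theorems. It uses no matrix Riemann--Hilbert problem, no parabolic
cylinder functions and no earlier asymptotic result on sine kernels. The
Fredholm series is read as the partition function of a two-component Coulomb
gas. One residue calculation turns it into an explicit factor times a series
to which the ordinary saddle-point method applies. The Barnes constant is then
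read off from a finite determinant of reciprocal Gamma functions. The argument
allows any number of poles on the real axis, and so it also proves the
conjecture of these authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Two-point functions of the impenetrable Bose gas at finite temperature are
expressed through Fredholm determinants of generalized sine kernels.
Determinants of the same kind serve as generating functions for the
Lieb--Liniger gas at finite coupling. Their asymptotic behaviour therefore
governs the decay of correlations at long times and large distances.

For impenetrable bosons this behaviour was obtained in \cite{IIKV}. Kernels
with functional parameters were later analysed on an interval \cite{KKMST}, on
the line \cite{S}, and with time dependence on an interval \cite{K}. Recently
G\"ohmann, Kozlowski and Minin \cite{GKM} treated the time-dependent kernel on
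the line, whose phase has a saddle point. The answer depends on certain poles
on the real axis. They found it for no pole, for two poles, and for any number
of poles in the static limit, and they conjectured it in general. An
application to the Bose gas is given in \cite{GKMW}.

The proof in \cite{GKM} applies nonlinear steepest descent \cite{DZ} to a
matrix Riemann--Hilbert problem. It constructs a parametrix from parabolic
cylinder functions, expands two logarithmic derivatives of the determinant,
integrates both, and takes the last constant of integration from \cite{KKMST}.
Liu, Zhang, Wang and Qiao \cite{LZWQ} gave a second proof of the pole-free
case, under different hypotheses. They use the same method, together with
uniform estimates for a receding saddle point. Gamayun \cite{G} recovered the
constant for a quadratic phase by matching the kernel to an exactly solvable
one. His derivation is a matching calculation rather than an estimate of the
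neglected factor.

The proof given here has three steps. First, the Fredholm series is the
partition function of a gas of positive and negative charges, and a residue
calculation shows that its weights can be modified at the price of an explicit
factor (Proposition~\ref{prop:key}). Second, after a suitable modification the
contours can be moved so that all weights decay away from the saddle point.
Rescaling and a reflection symmetry then give the asymptotic formula with its
error term, up to a universal function of one variable
(Proposition~\ref{prop:local}). Third, this function is identified from one
example, in which the gas reduces to a Vandermonde determinant.

Several ideas are borrowed. The closest earlier work is the effective form
factor method \cite{CG,GZ,G}. It contains the exactly solvable kernel, which is
the case $\mu=\mu_L$, $N=0$ of Proposition~\ref{prop:key}, and the idea of
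splitting off its determinant. It also contains the smoothing of the phase
shift on the scale $x^{-1/2}$ and the leading form of the expansion
\eqref{eq:Sasy}. What we add is an exact expression for the remaining factor,
which can be estimated directly, so that the smoothing profile need not be
matched at all. Proposition~\ref{prop:key} is a relative of the
Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO}, and the residue in its
proof is the operator product of two level-one $\widehat{sl}_2$ vertex
operators \cite{FK}. Fixing a local constant by a solvable example is familiar
from Fisher--Hartwig theory \cite{Ba,BS}. The contribution of the poles in the
static case goes back to Slavnov \cite{S}.

The results are stated in Section~\ref{sec:results}.
Sections~\ref{sec:gas}--\ref{sec:nopoles} prove the pole-free case, and
Section~\ref{sec:poles} adds the poles. Two appendices contain classical
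formulae and the convergence of the Fredholm series.

\section{Statement of the problem and main results}\label{sec:results}

\subsection{The Fredholm determinant}

Let $u,g,\nu$ be holomorphic, and let $\vartheta$ be meromorphic, in a
horizontal strip $\Omega$ around $\R$. For $x>0$ put
\begin{equation}
\begin{gathered}
\phi=\rme^{\rmi xu+g},\qquad \rho=4\vartheta\sin^2\pi\nu,\qquad w=\rho/\phi,\\
a=1+\vartheta(\rme^{2\pi\rmi\nu}-1),\qquad
b=1+\vartheta(\rme^{-2\pi\rmi\nu}-1).
\end{gathered}
\end{equation}
We exclude the trivial case $\rho\equiv0$. These functions satisfy
\begin{equation}\label{eq:ab}
a+b-2=-\rho,\qquad ab-1=-(1-\vartheta)\rho .
\end{equation}
Write $f[\lambda,\lambda']=(f(\lambda)-f(\lambda'))/(\lambda-\lambda')$. Let
$C_+f$ and $C_-f$ be the boundary values of
$\frac1{2\pi\rmi}\int\frac{f(y)\,\rmd y}{y-\lambda}$ from the left and from the
right of the contour of integration. The kernel of \cite{GKM} is
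\begin{equation}
V(\lambda,\lambda')=
\frac{2\vartheta(\lambda')\sin\pi\nu(\lambda)\sin\pi\nu(\lambda')}
{\pi\rmi\,\phi^{1/2}(\lambda)\,\phi^{1/2}(\lambda')}\,H[\lambda,\lambda'],
\qquad
H=\frac{\phi}{\rme^{-2\pi\rmi\nu}-1}-C_-\phi ,
\end{equation}
and its determinant on $\R$ is the series
\begin{equation}\label{eq:D}
D=\det_\R(\mathrm{id}+V)=\sum_{l\ge0}\frac1{l!}\int_{\R^l}
\det_{1\le i,j\le l}H[q_i,q_j]\,\prod_{j=1}^l\frac{w(q_j)\,\rmd q_j}{2\pi\rmi}.
\end{equation}

\subsection{Main notations and assumptions}

Let $\lambda_0$ be the real saddle point of $u$. By \emph{the poles} we mean
the zeros of $a$ in $(-\infty,\lambda_0)$ and the zeros of $b$ in
$(\lambda_0,\infty)$. The contour $\Ccal$ is the real axis with a small smooth
detour around each pole, on either side. On its left and right halves define
\begin{equation}
\Lcal_\ell=-\frac{\ln a}{2\pi\rmi},\qquad \Lcal_r=\frac{\ln b}{2\pi\rmi},
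\end{equation}
with the continuous branches that vanish at $-\infty$ and $+\infty$,
respectively. Let $\Lcal$ be $\Lcal_\ell$ on the left half and $\Lcal_r$ on the
right half, and let $\Lcal'$ be its derivative away from $\lambda_0$. Near
$\lambda_0$ put $\tau=\Lcal_\ell-\Lcal_r$, and let $\tau_0=\tau(\lambda_0)$.

\begin{assumptions}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $u$ is real on $\R$, the only real zero of $u'$ is
$\lambda_0$, and $u''(\lambda_0)<0$. There are $c_0,\eta,y_0>0$ such that
$\Imag u(\lambda\mp\rmi y)\ge c_0y|\lambda|^\eta$ for $0<y<y_0$ and real
$\lambda\to\pm\infty$.
\item The functions $\nu$ and $g$ are bounded in $\Omega$.
\item We have $\vartheta\to0$ as $\Real\lambda\to\pm\infty$ in $\Omega$. On
$\R$ the function $\vartheta$ is non-negative, $\vartheta^{1/4}$ is integrable,
and $\vartheta^{1/4}U$ is bounded. Here
$U(\lambda)=1+\sup_{[\lambda-d,\lambda+d]}(|u'|^2+|u''|)$ for some $d>0$.
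\item The poles are simple zeros, and $a(\lambda_0)b(\lambda_0)\ne0$.
\item The quotient $\tau/\rho$ is regular at $\lambda_0$.
\end{enumerate}
\end{assumptions}

These conditions follow from the assumptions of \cite{GKM}. This needs comment
only for (5), which is void unless $\rho(\lambda_0)=0$. In that case the
hypothesis $|\Real\tau_0|<1/2$ of \cite{GKM} and the identity
$\rme^{-2\pi\rmi\tau}-1=-(1-\vartheta)\rho$ give $\tau_0=0$, and then (5).

For $\lambda$ off and on the contour, respectively, define
\begin{equation}\label{eq:alphabeta}
\ln\alpha(\lambda)=\int_\Ccal\frac{\Lcal(y)\,\rmd y}{y-\lambda},\qquad
\beta(\lambda)=\pv\int_\Ccal\frac{\Lcal(y)\,\rmd y}{y-\lambda}.
\end{equation}
Subtracting $\Lcal_\ell(\lambda)$ and $\Lcal_r(\lambda)$ under the integral on
the two sides of $\lambda_0$, we see that
\begin{equation}\label{eq:betareg}
\beta(\lambda)=\tau(\lambda)\ln|\lambda-\lambda_0|+\beta_{\rm reg}(\lambda),
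\end{equation}
where $\beta_{\rm reg}$ is holomorphic near $\lambda_0$. We set
\begin{equation}\label{eq:E}
\ln\varkappa=\beta_{\rm reg}(\lambda_0),\qquad
\Ecal=\varkappa^{\tau_0}\exp\Bigl\{\int_\Ccal\Lcal\,\rmd\ln w
-\int_\Ccal\beta\Lcal'\,\rmd\lambda\Bigr\}.
\end{equation}
The first integrand may have simple poles at zeros of $\rho$. Their residues
are integers, so the side on which they are passed does not affect $\Ecal$.
Partial integration and symmetrization give the forms used in \cite{GKM}:
\begin{align*}
\ln\varkappa&=-\int_\Ccal\Lcal'(\lambda)
\ln\bigl[(\lambda_0-\lambda)\sgn\Real(\lambda_0-\lambda)\bigr]\rmd\lambda,\\
\int_\Ccal\Lcal\,\rmd\ln w&=\int_\Ccal\Lcal\,\rmd\ln(\vartheta\sin^2\pi\nu)
-\int_\Ccal\Lcal\,(\rmi xu'+g')\,\rmd\lambda,\\
-\int_\Ccal\beta\Lcal'\,\rmd\lambda&=\frac12\int_\Ccal\!\int_\Ccal
\frac{\Lcal'(\lambda)\Lcal(y)-\Lcal(\lambda)\Lcal'(y)}{\lambda-y}
\,\rmd\lambda\,\rmd y .
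\end{align*}

\subsection{Main results}

With $G$ the Barnes function, put
\begin{equation}
\eps=\bigl(-xu''(\lambda_0)\bigr)^{-1/2},\qquad
\Gcal(t)=G(1+t)\,(2\pi)^{-t/2}\,\rme^{\rmi\pi t^2/4}.
\end{equation}

\begin{theorem}\label{thm:1}
Assume \textup{(1)--(5)} and suppose that there are no poles. Then, as
$x\to+\infty$,
\begin{equation}
D=\Ecal\,\eps^{\tau_0^2}\Bigl[\Gcal(\tau_0)+\err\Bigr].
\end{equation}
\end{theorem}

This contains Theorem~1 of \cite{GKM}. Indeed,
$\eps^{\tau_0^2}\rme^{\rmi\pi\tau_0^2/4}=(\rmi xu''(\lambda_0))^{-\tau_0^2/2}$,
and $\Gcal$ vanishes only at the negative integers.

Let $\Scal^+$ consist of the poles above the left half of $\Ccal$ and those
below its right half. The other poles form $\Scal^-$. Attach to them the
numbers
\begin{equation}\label{eq:h}
h_s=\frac{(1-\vartheta(s))\phi(s)}{\alpha^2(s)\,v_s}\quad(s\in\Scal^+),\qquad
h_s=\frac{w(s)\alpha^2(s)}{v_s}\quad(s\in\Scal^-),
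\end{equation}
where $v_s=a'(s)$ for $s<\lambda_0$ and $v_s=-b'(s)$ for $s>\lambda_0$. These
are the coefficients $h_j^\pm$ of \cite{GKM}, and their moduli do not depend on
$x$. For finite families of points $p=(p_i)$ and $q=(q_j)$ let
\begin{equation}
\Phi(p;q)=\frac{\prod_{i<i'}(p_i-p_{i'})^2\prod_{j<j'}(q_j-q_{j'})^2}
{\prod_{i,j}(p_i-q_j)^2},\qquad
r_{pq}(\lambda)=\frac{\prod_i(\lambda-p_i)}{\prod_j(\lambda-q_j)} .
\end{equation}

\begin{theorem}\label{thm:2}
Assume \textup{(1)--(5)}. Then, as $x\to+\infty$,
\begin{multline}\label{eq:thm2}
D=\Ecal\sum_{I\subset\Scal^+}\sum_{J\subset\Scal^-}\Phi(I;J)
\prod_{s\in I\cup J}(-h_s)\,
\Bigl(\frac{\rmi\,r_{IJ}^2(\lambda_0)\phi(\lambda_0)}{\varkappa^2}\Bigr)^{N}\\
\times\eps^{(\tau_0-N)^2}
\Bigl[\frac{\Gcal(\tau_0-N)}{\rho(\lambda_0)^N}+\err\Bigr],
\end{multline}
where $N=|J|-|I|$. If $\rho(\lambda_0)=0$, the quotient in the bracket is the
limit of $\Gcal(\tau(\lambda)-N)/\rho(\lambda)^N$ as $\lambda\to\lambda_0$.
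\end{theorem}

By Cauchy's determinant and the Cauchy--Binet formula,
\begin{equation}\label{eq:A}
\sum_{|I|=|J|}\Phi(I;J)\prod_{s\in I\cup J}h_s=\det(1-A),\qquad
A_{ss'}=\sum_{y\in\Scal^-}\frac{h_yh_{s'}}{(s-y)(y-s')}\quad(s,s'\in\Scal^+).
\end{equation}
Relative to these terms, a term of \eqref{eq:thm2} with $N\ne0$ is
$\rmO(\eps^{N^2-2N\Real\tau_0})$. Using $G(1+t)=\Gamma(t)G(t)$ for $N=\pm1$, we
obtain Theorem~2 and the conjecture of \cite{GKM}.

\begin{corollary}
Let $|\Real\tau_0|<1/2$ and $D_0=\Ecal\,\eps^{\tau_0^2}\Gcal(\tau_0)$. If
$\Scal^\pm=\{s^\pm\}$, then
\begin{equation}
\frac D{D_0}=1+\frac{h_{s^+}h_{s^-}}{(s^+-s^-)^2}
+\sqrt2\,\eps\Bigl(\frac{h_{s^+}b_{21}}{(\lambda_0-s^+)^2}
+\frac{h_{s^-}b_{12}}{(\lambda_0-s^-)^2}\Bigr)+\err,
\end{equation}
where
\[
b_{12}=\frac{\sqrt\pi\,\rme^{-\rmi\pi(1+2\tau_0)/4}}
{\Gamma(\tau_0)\,\eps^{2\tau_0}\varkappa^2w(\lambda_0)},\qquad
b_{21}=\frac{\rmi\tau_0}{2b_{12}},
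\]
both taken as limits if $\tau_0=0$. For any number of poles,
\begin{equation}
D/D_0=\det(1-A)+\rmO\bigl(x^{|\Real\tau_0|-1/2}\bigr).
\end{equation}
\end{corollary}

The last result is Theorem~3 of \cite{GKM}, the static limit.

\begin{theorem}\label{thm:3}
Let $u=u(\cdot|\lambda_0)$ satisfy \textup{(1)--(3)}, with the bound in
\textup{(3)} uniform in $\lambda_0$. Suppose that, as $\lambda_0\to+\infty$, it
converges pointwise to a function $u_\infty$ that is holomorphic in $\Omega$
and obeys $\Imag u_\infty(\lambda+\rmi y)\ge c_0y$ for $\lambda\in\R$ and
$0\le y<y_0$. Let the real zeros of $a$ be simple, and let $\Ccal$ avoid them
in such a way that $\Lcal_\ell$ vanishes at both ends. Define
$\phi,\alpha,\beta,A$ with $u=u_\infty$, $\lambda_0=+\infty$ and
$\Lcal=\Lcal_\ell$. Then, for some $c_1>0$,
\begin{equation}\label{eq:thm3}
\lim_{\lambda_0\to+\infty}D=
\exp\Bigl\{\int_\Ccal\Lcal\,\rmd\ln\frac{\rme^{-2\pi\rmi\nu}-1}{\phi}
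-\int_\Ccal\beta\Lcal'\,\rmd\lambda\Bigr\}
\bigl[\det(1-A)+\rmO(\rme^{-c_1x})\bigr].
\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item When poles are present, the remainders in \cite{GKM} are attached as
factors to oscillating expressions. Ours are additive. They give the
multiplicative form wherever the expression in question stays away from zero,
and they remain valid near its zeros. No invertibility hypothesis is needed.
\item Non-real zeros of $a$ and $b$ are also counted as poles in \cite{GKM}.
As noted there, they contribute exponentially small terms. We remove them by
narrowing the strip.
\end{enumerate}
\end{remarks}

\section{The Coulomb gas and its relation to the Fredholm determinant}
\label{sec:gas}

\subsection{The partition function}

Let $\mu,m$ be locally finite complex measures in the plane. The partition
function with total charge $N\in\mathbb Z$ is
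\begin{equation}
Z_N[\mu,m]=\sum_{\substack{k,l\ge0\\ k-l=N}}\frac1{k!\,l!}
\int\Phi(p;q)\prod_{i=1}^k\rmd\mu(p_i)\prod_{j=1}^l\rmd m(q_j).
\end{equation}
Only $N=0$ is needed for Theorems~\ref{thm:1} and~\ref{thm:3}. We call the pair
$(\mu,m)$ \emph{admissible} if
\[
\|\mu,m\|=\iint|p-q|^{-2}\,\rmd|\mu|(p)\,\rmd|m|(q)<\infty
\]
and the moments of $|\mu|$ and $|m|$ of order less than $2|N|$ are finite.

\begin{lemma}\label{lem:entire}
Let $(\mu_*,m_*)$ be an admissible pair of positive measures. Then
$(f_1,f_2)\mapsto Z_N[f_1\mu_*,f_2m_*]$ is an entire function on
$L^\infty(\mu_*)\times L^\infty(m_*)$. On a ball, this function and its
derivatives are bounded in terms of the radius, $\|\mu_*,m_*\|$ and the
moments. Moreover, for every admissible pair,
\begin{equation}\label{eq:Z0}
Z_0[\mu,m]=\sum_{l\ge0}\frac1{l!}\int\det_{1\le i,j\le l}
\Bigl[\int\frac{\rmd\mu(p)}{(p-q_i)(p-q_j)}\Bigr]\prod_{j=1}^l\rmd m(q_j).
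\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $N\ge0$. Then $\Phi(p;q)$ is the square of the
Cauchy--Vandermonde determinant with rows
$\bigl((p_i-q_1)^{-1},\dots,(p_i-q_l)^{-1},1,p_i,\dots,p_i^{N-1}\bigr)$.
Andr\'eief's identity
\[
\frac1{k!}\int\det[\varphi_j(p_i)]\det[\psi_j(p_i)]\prod_i\rmd\mu(p_i)
=\det\Bigl[\int\varphi_i\psi_j\,\rmd\mu\Bigr]
\]
gives \eqref{eq:Z0}. It also shows that
$\frac1{k!}\int|\Phi|\prod_i\rmd\mu_*(p_i)$ is a Gram determinant, and hence at
most the product of its diagonal entries. With $|\Phi|$ in place of $\Phi$, the
$l$th term of $Z_N[\mu_*,m_*]$ is therefore at most
$\frac1{l!}\|\mu_*,m_*\|^l\prod_{0\le j<N}\int|p|^{2j}\rmd\mu_*$. So the series
converges uniformly on balls, and Cauchy's estimates bound its derivatives.
\end{proof}

We shall use three elementary properties of $\Phi$. First,
\begin{equation}\label{eq:factor}
\Phi(p\cup I;q\cup J)=\Phi(I;J)\,\Phi(p;q)
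\prod_ir_{IJ}^2(p_i)\prod_jr_{IJ}^{-2}(q_j).
\end{equation}
Second, $Z_N[\mu/K,Km]=K^{-N}Z_N[\mu,m]$ for a constant $K\ne0$. Third, if both
measures have the form $f(\lambda)\rmd\lambda$, then the substitution
$\lambda=\eps\zeta$ shows that $Z_N$ is $\eps^{N^2}$ times the partition
function of the measures $f(\eps\zeta)\rmd\zeta$.

\subsection{Displaced contours}

Let $\gamma$ be a smooth simple oriented curve with finitely many marked
points, called \emph{nodes}. They include the end points, and $\gamma$ is
straight near them. Around each arc between nodes take a band, cut off by the
normals at the nodes. A continuous function on $\gamma$ is \emph{piecewise
holomorphic} if it extends from each arc holomorphically into such a band, and
is H\"older continuous with exponent $\frac12$ on the closed band.

For such a function $f$, replace each arc by the part of the boundary of its
band that lies to the right of $\gamma$. We denote the resulting measure
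$f(p)\,\rmd p/2\pi\rmi$ by $f^\downarrow$. The left side gives $f^\uparrow$. On
$\gamma$, the Cauchy integrals $\int(p-\lambda)^{-1}\rmd\mu(p)$ of these two
measures are $C_+f$ and $C_-f$, respectively.

We call the segments along the normals \emph{rungs}. A rung at an inner node is
traversed twice, in opposite directions. Its density is therefore
$\rmO(y^{1/2})$ at distance $y$ from $\gamma$.

We write $Z_N[\mu,w]$ if $m$ is $w(q)\,\rmd q/2\pi\rmi$ on $\gamma$. Let
$\gamma$ be compact, and let $w$ be piecewise holomorphic and zero at the end
points. Then $\int_\gamma|p-q|^{-2}|w\,\rmd q|$ is $\rmO(y^{-1})$ in general and
$\rmO(y^{-1/2})$ on the end rungs. Hence $(f^\downarrow,w)$ and
$(f^\uparrow,w)$ are admissible. As $\Phi$ is rational, contours may be deformed
by Cauchy's theorem. In particular, the choice of the bands does not matter.

To see the relation to our determinant, put
\begin{equation}\label{eq:fafb}
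f_a=\frac{a-1}w=\frac{\phi}{\rme^{-2\pi\rmi\nu}-1},\qquad f_b=\frac{b-1}w .
\end{equation}
By \eqref{eq:ab}, $f_a+f_b=-\phi$. Since $C_+-C_-$ is the identity, we have
formally $H=C_+f_a+C_-f_b$. Comparison of \eqref{eq:D} with \eqref{eq:Z0} then
gives $D=Z_0[f_a^\downarrow+f_b^\uparrow,w]$. This will be made precise in the
proof of Proposition~\ref{prop:D}.

\section{Transforming the Coulomb gas}

\subsection{An exact identity}

In this subsection $w$ and $L$ are arbitrary functions on a curve $\gamma$.
Define $\alpha_L$ and $\beta_L$ as in \eqref{eq:alphabeta}, with $L$ and
$\gamma$ in place of $\Lcal$ and $\Ccal$, and put
\begin{equation}\label{eq:S}
c=\rme^{-2\pi\rmi L},\qquad
\mu_L=\Bigl(\frac{c-1}w\Bigr)^{\downarrow}+\Bigl(\frac{c^{-1}-1}w\Bigr)^{\uparrow},
\qquad S=\int_\gamma L\,\rmd\ln w-\int_\gamma\beta_L\,\rmd L .
\end{equation}

\begin{proposition}\label{prop:key}
Let $\gamma$ be a closed curve or a compact arc. Let $w$ and $L/w$ be piecewise
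holomorphic, with $w=0$ at the end points. If $(\mu,w)$ is admissible and
$|\mu|(\gamma)=0$, then
\begin{equation}
Z_N[\mu,w]=\rme^S\,Z_N\bigl[\alpha_L^{-2}(\mu-\mu_L),\,w\rme^{2\beta_L}\bigr].
\end{equation}
\end{proposition}

\begin{proof}
The function $L$ is H\"older continuous and vanishes at the end points. By the
Plemelj--Privalov theorem \cite{M}, $\ln\alpha_L$ is bounded and H\"older
continuous, with the same exponent, up to either side of $\gamma$, and its
boundary values are $\beta_L\pm\rmi\pi L$. So $\beta_L$ is piecewise
holomorphic, and
\begin{equation}\label{eq:plemelj}
\rme^{2\beta_L}=\alpha_L^2\,c\ \text{ to the left of }\gamma,\qquad
\rme^{2\beta_L}=\alpha_L^2/c\ \text{ to the right of }\gamma.
\end{equation}
Put $\mu_t=\alpha_L^{-2t}(\mu-\mu_{tL})$, $w_t=w\rme^{2t\beta_L}$ and
$f=L/w_t$. By \eqref{eq:plemelj},
\begin{equation}\label{eq:flow}
\partial_t\mu_t=-2\ln\alpha_L\cdot\mu_t+2\pi\rmi\,(f^\downarrow-f^\uparrow),
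\qquad \partial_tw_t=2\beta_Lw_t .
\end{equation}
By Lemma~\ref{lem:entire} we may differentiate $Z_N[\mu_t,w_t]$ term by term.
The two multiplicative terms in \eqref{eq:flow} insert under each integral the
factor
\begin{equation}\label{eq:ins1}
-2\sum_i\ln\alpha_L(p_i)+2\sum_j\beta_L(q_j).
\end{equation}

In the remaining term one variable, say $p_0$, is integrated with
$f\,\rmd p_0$ around the bands. It picks up the double poles at the
$q$-variables. By symmetry we may take the pole at a distinguished variable
$q_0$, and the number of choices of $p_0$ and $q_0$ lowers the two factorials
by one step each. Let $p,q$ be the other variables and let $r=r_{pq}$. By
\eqref{eq:factor}, we obtain the series $Z_N[\mu_t,w_t]$ again, now with the
inserted factor
\begin{multline}\label{eq:ins2}
\pv\int_\gamma w_t(q_0)\res_{p_0=q_0}
\frac{f(p_0)\,r^2(p_0)}{(p_0-q_0)^2\,r^2(q_0)}\,\rmd q_0
=\int_\gamma w_t\,\rmd f+2\,\pv\int_\gamma L\,\frac{r'}r\,\rmd q_0\\
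=\int_\gamma w_t\,\rmd f+2\sum_i\ln\alpha_L(p_i)-2\sum_j\beta_L(q_j).
\end{multline}

To justify the principal value, fix $p$ and restrict the absolutely convergent
integral to the region where all $q$-variables are more than $\xi$ apart. This
region is symmetric, and each residue is integrable over it. The restricted
integral of $L(q_0)/(q_0-q_j)$ differs from the symmetrically truncated one by
at most $l$ pieces of length $\rmO(\xi)$, on which the integrand is
$\rmO(1/\xi)$. It thus converges boundedly to $\beta_L(q_j)$ as $\xi\to0$.

The sums in \eqref{eq:ins1} and \eqref{eq:ins2} cancel. Hence
$\partial_tZ_N=Z_N\int_\gamma w_t\,\rmd f$, where
\[
\int_\gamma w_t\,\rmd f=-\int_\gamma L\,\rmd\ln w_t
=-\int_\gamma L\,\rmd\ln w+2t\int_\gamma\beta_L\,\rmd L .
\]
The integral of this expression over $0\le t\le1$ is $-S$.
\end{proof}

\subsection{Preparation for the asymptotic analysis}

From now on we translate $\lambda_0$ to $0$ and write $\zeta=\lambda/\eps$. Fix
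a small $\delta>0$, independent of $x$. In particular, in the strip
$|\Imag\lambda|\le2\delta$ the function $\vartheta$ is holomorphic and $ab$ has
only real zeros, none of them in $[-3\delta,3\delta]$. The detours of $\Ccal$
are taken smaller than $\delta/2$.

We remove the jump of $\Lcal$ by linear interpolation across the \emph{window}
$[-\eps,\eps]$, whose end points are nodes. Let $\chi(\zeta)$ be $0$ for
$\zeta\le-1$, $(1+\zeta)/2$ for $|\zeta|\le1$, and $1$ for $\zeta\ge1$. Put
$L=\Lcal_\ell-\tau\chi(\zeta)$ in the window and $L=\Lcal$ on the rest of
$\Ccal$. With $c$ and $S$ as in \eqref{eq:S}, define
\begin{equation}
\tilde w=w\rme^{2\beta_L},\qquad \sigma_a=\frac{a/c-1}{\tilde w},\qquad
\sigma_b=\frac{bc-1}{\tilde w}.
\end{equation}
Near $0$ this means
\begin{equation}\label{eq:near}
\sigma_a=\frac{\rme^{-2\pi\rmi\tau(\lambda)\chi(\zeta)}-1}{\tilde w},\qquad
\sigma_b=\frac{\rme^{-2\pi\rmi\tau(\lambda)\chi(-\zeta)}-1}{\tilde w}.
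\end{equation}
To the left of the window $c=a$, and to the right $c=1/b$. So \eqref{eq:ab} and
\eqref{eq:plemelj} give the continuations
\begin{equation}\label{eq:far}
\begin{aligned}
&\text{left:}&\sigma_a&=0,&
\sigma_b&=-\frac{(1-\vartheta)\phi}{a\,\alpha_L^2}\ \text{ above }\Ccal,&
\tilde w&=\frac{\rho\,\alpha_L^2}{a\,\phi}\ \text{ below }\Ccal,\\
&\text{right:}&\sigma_b&=0,&
\sigma_a&=-\frac{(1-\vartheta)\phi}{b\,\alpha_L^2}\ \text{ below }\Ccal,&
\tilde w&=\frac{\rho\,\alpha_L^2}{b\,\phi}\ \text{ above }\Ccal .
\end{aligned}
\end{equation}
This is the purpose of the transformation: each factor $\phi^{\pm1}$ can now be
moved to the side where it is small, without meeting the charges of the other
kind. By \eqref{eq:near}, \eqref{eq:far} and Assumption~(5), all three
functions are regular at the zeros of $\rho$.

\begin{proposition}\label{prop:D}
For large $x$ we have
$D=\rme^S\,Z_0[\sigma_a^\downarrow+\sigma_b^\uparrow,\tilde w]$.
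\end{proposition}

\begin{proof}
We first make the contour compact. Multiply $\vartheta$ by the piecewise linear
function that is $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$. Here $R$ is
large, and $\rho\ne0$ at the new nodes $\pm R$, $\pm(R+1)$. For the moment all
functions refer to this truncated $\vartheta$. Let $\gamma$ be the part of
$\Ccal$ between $\pm(R+1)$, with extra small detours around the zeros of $\rho$
in between. The integrands of \eqref{eq:D} are piecewise holomorphic in each
variable, so we may integrate over $\gamma$.

On $\gamma$ the functions $f_a$, $f_b$ and $L/w$ are piecewise holomorphic. Let
$\mu_\infty$ be the measure $-\phi\,\rmd p/2\pi\rmi$ on the two half-lines
$|p|\ge R+1$, the left one displaced upwards and the right one downwards. By
\eqref{eq:fafb}, $H$ is the Cauchy integral of
$\mu=f_a^\downarrow+f_b^\uparrow+\mu_\infty$. Thus $D=Z_0[\mu,w]$ by
\eqref{eq:Z0}. Furthermore
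\[
\alpha_L^{-2}(\mu-\mu_L)=\alpha_L^{-2}\Bigl[\Bigl(\frac{a-c}w\Bigr)^\downarrow
+\Bigl(\frac{b-c^{-1}}w\Bigr)^\uparrow+\mu_\infty\Bigr]
=\sigma_a^\downarrow+\sigma_b^\uparrow ,
\]
by \eqref{eq:plemelj} on $\gamma$ and by \eqref{eq:far} on the half-lines.
Proposition~\ref{prop:key} now gives the claim for the truncated $\vartheta$.
The extra detours can be removed from the result, because
$\sigma_a,\sigma_b,\tilde w$ are regular there.

Let $R\to\infty$ with $x$ fixed. The series $D$ converges by dominated
convergence, and $\vartheta$, $\vartheta'$, $\vartheta u'$ are integrable
(Appendix~\ref{app:conv}). The truncated $L$ converges in $L^1$ and in the
Lipschitz norm, so $\ln\alpha_L$ and $\beta_L$ converge uniformly. For large
$|\lambda|$ the integrands of $S$ are
$\rmO(\vartheta+|\vartheta'|+\vartheta|u'|)$ uniformly in $R$, so $S$
converges. By \eqref{eq:far}, the density of
$\sigma_a^\downarrow+\sigma_b^\uparrow$ converges uniformly, apart from the
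four new rungs, on which it is $\rmo(|\Imag p|)$. Finally, $\tilde w$ differs
from its limit by $\rmo(|\vartheta|^{1/2})$. Lemma~\ref{lem:entire}, with
$m_*=|\vartheta|^{1/2}|\rmd q|$, shows that $Z_0$ converges.
\end{proof}

\section{Asymptotic expansion in the case of no poles}\label{sec:nopoles}

\subsection{Descent contours}\label{sec:contours}

In the $\zeta$-plane let $\Sigma$ consist of $[-1,1]$ and the rays
$\pm(1+\rme^{\rmi\pi/4}\R_+)$. Let $T$ consist of the rungs
$[\pm1,\pm1-\rmi]$, the segment $[-1-\rmi,1-\rmi]$ and the ray
$(1-\rmi)[1,\infty)$; see Figure~\ref{fig}. We move $\sigma_a^\downarrow$ to
$\eps T$, $\sigma_b^\uparrow$ to $-\eps T$, and the contour of $\tilde w$ to
$\eps\Sigma$. Each ray is continued horizontally once it reaches
$|\Imag\lambda|=\delta$. Call the resulting measures $\tilde\mu$ and $\tilde m$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
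\draw[gray!50] (-3.6,0)--(3.6,0);
\draw[very thick] (-3,-2)--(-1,0)--(1,0)--(3,2) node[right]{$\Sigma$};
\draw[thick,dashed] (-1,0)--(-1,-1)--(1,-1)--(2,-2) node[right]{$T$};
\draw[thick,dashed] (1,0)--(1,-1);
\draw[thick,dashed] (1,0)--(1,1)--(-1,1)--(-2,2) node[left]{$-T$};
\draw[thick,dashed] (-1,0)--(-1,1);
\fill (1,0) circle (2pt) node[below right]{$1$};
\fill (-1,0) circle (2pt) node[above left]{$-1$};
\end{tikzpicture}
\caption{The contours of the variables $q$ (solid) and $p$ (dashed) in the
$\zeta$-plane. The density on the dashed contours vanishes at $\pm1$.}
\label{fig}
\end{figure}

Nothing is lost at infinity, because the weights are bounded in the regions
swept out and $\Phi$ decays quadratically in each variable when $N=0$. If there
are no poles, no singularity is crossed, and so
\begin{equation}\label{eq:Dnopoles}
D=\rme^SZ_0[\tilde\mu,\tilde m].
\end{equation}

On compact sets $\Imag u(\lambda+\rmi y)=yu'(\lambda)+\rmO(y^3)$. Together with
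Assumption~(1), this shows that for small $\delta$ the factors $\phi^{\pm1}$ in
\eqref{eq:far} are $\rmO(\rme^{-c_1x(1+|\lambda|)^\eta})$ on their contours
outside the disc $|\lambda|\le\delta$. The other factors are bounded there. We
are therefore in the following situation.
\begin{enumerate}[label=(\alph*)]
\item The function $\Lcal$ is independent of $x$, lives on a curve that
coincides with $\R$ in $|\lambda|<2\delta$, and is smooth except at $0$. Both
$\Lcal$ and $\Lcal'$ are integrable. Its branches $\Lcal_\ell,\Lcal_r$ and the
functions $u,g,\rho,\tau/\rho$ are holomorphic in this disc, with $u(0)$ real
and $u'(0)=0>u''(0)$.
\item In $|\lambda|\le\delta$, the measures $\tilde\mu$ and $\tilde m$ are given
by \eqref{eq:near} on $\pm\eps T$ and by $\tilde w=w\rme^{2\beta_L}$ on
$\eps\Sigma$.
\item The part of either measure in $|\lambda|>\delta$ has exponentially small
moments and keeps a fixed distance from the support of the other measure.
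\end{enumerate}

\subsection{Expansion at the saddle point}

\begin{proposition}\label{prop:local}
There are a polynomial $P$ and entire functions $F_N$, independent of all data,
such that \textup{(a)--(c)}, with $\delta$ sufficiently small, imply
\begin{align}
\rme^S&=\Ecal\,\eps^{\tau_0^2}\,\rme^{P(\tau_0)}
\bigl(1+\rmO(\eps^2\ln\eps)\bigr),\label{eq:Sasy}\\
Z_N[\tilde\mu,\tilde m]&=\eps^{N^2-2N\tau_0}
\Bigl(\frac{\phi(0)}{\varkappa^2}\Bigr)^N
\Bigl[\frac{F_N(\tau_0)}{\rho(0)^N}+\rmO(\eps^2\ln^2\eps)\Bigr].\label{eq:Zasy}
\end{align}
If $\rho(0)=0$, the quotient is a limit as in Theorem~\ref{thm:2}.
\end{proposition}

\begin{proof}
We have $L-\Lcal=\tau(\lambda)\psi(\zeta)$, where
$\psi=\frac12(\sgn\zeta-\zeta)$ on $[-1,1]$ and $\psi=0$ elsewhere. As $\psi$
is odd,
\begin{equation}\label{eq:odd}
\int f(\lambda)\psi(\lambda/\eps)\,\rmd\lambda=\rmO(\eps^2)
\quad\text{for $f$ holomorphic near }0.
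\end{equation}
Let $\Lambda(\zeta)=\frac12\int_{-1}^1\ln|\zeta-t|\,\rmd t$. This function is
even, is piecewise holomorphic with nodes $\pm1$, and grows logarithmically.
Partial integration gives
$\pv\int\psi(t)(t-\zeta)^{-1}\rmd t=\Lambda(\zeta)-\ln|\zeta|$. With
\eqref{eq:betareg} it follows that
\begin{equation}\label{eq:betaL}
\beta_L(\lambda)=\beta_{\rm reg}(\lambda)
+\tau(\lambda)\bigl(\ln\eps+\Lambda(\zeta)\bigr)
+\int\tau[y,\lambda]\,\psi(y/\eps)\,\rmd y .
\end{equation}
The last term is holomorphic and $\rmO(\eps^2)$ in $|\lambda|\le\delta$.

\smallskip\noindent\emph{The exponent $S$.}
The function $\tau\rho'/\rho-\tau g'$ is holomorphic near $0$, and
$-\rmi x\tau u'=\eps^{-2}(\rmi\tau_0\lambda+\mathrm{const}\cdot\lambda^2
+\rmO(\lambda^3))$. Since $\psi$ is odd and $\int\zeta\psi\,\rmd\zeta=\frac16$,
\[
\int(L-\Lcal)\,\rmd\ln w=\rmi\tau_0/6+\rmO(\eps^2).
\]
Next,
\[
\int\beta_L\,\rmd L-\int\beta\Lcal'\rmd\lambda
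=\int(\beta_L-\beta)\Lcal'\rmd\lambda+\int\beta_L\tau'\psi\,\rmd\lambda
-\frac12\int_{-1}^1(\tau\beta_L)(\eps\zeta)\,\rmd\zeta .
\]
Exchange the integrations in the first term on the right. It becomes the
integral of $-\tau\psi$ against $\pv\int\Lcal'(y)(y-\lambda)^{-1}\rmd y$, which
is $\tau'(\lambda)\ln|\lambda|$ plus a holomorphic function. Because
$\ln|\lambda|$ and $\Lambda$ are even, the first two terms are
$\rmO(\eps^2\ln\eps)$, as in \eqref{eq:odd}. Up to the same error,
\eqref{eq:betaL} shows that the third term is
$-\tau_0\ln\varkappa-\tau_0^2\ln\eps-\frac12\tau_0^2\int_{-1}^1\Lambda$. This
proves \eqref{eq:Sasy}, with $P(t)=\rmi t/6+\frac12t^2\int_{-1}^1\Lambda$.

\smallskip\noindent\emph{The partition function.}
Put $K=\varkappa^2\eps^{2\tau_0}/\phi(0)$. By \eqref{eq:betaL},
\begin{equation}\label{eq:wlocal}
\tilde w=K\,\rme^{\rmi\zeta^2/2+\Theta(\zeta)}\cdot
\rho(\lambda)\,\rme^{2\tau(\lambda)\Lambda(\zeta)}
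\qquad(|\lambda|\le\delta),
\end{equation}
where
\[
\Theta=-\rmi x\bigl(u(\lambda)-u(0)-\tfrac12u''(0)\lambda^2\bigr)
+\bigl[2\beta_{\rm reg}+2\tau\ln\eps-g\bigr]_0^\lambda+\rmO(\eps^2)
\]
is holomorphic. For small $\delta$ we have $|\Theta|\le|\zeta|^2/8+\rmO(1)$.
Also, $\Theta$ is an odd cubic polynomial in $\zeta$ with coefficients
$\rmO(\eps\ln\eps)$, up to an error $\rmO\bigl(\eps^2\ln\eps\,(1+|\zeta|)^4\bigr)$.
The Gaussians $\rme^{\pm\rmi\zeta^2/2}$ are $\rmO(\rme^{-|\zeta|^2/2})$ on
their contours.

Apart from $K^{\pm1}$, the other factors in \eqref{eq:wlocal} and
\eqref{eq:near} are
\[
\rho(\lambda)\rme^{2\tau(\lambda)\Lambda(\zeta)}\qquad\text{and}\qquad
\frac{\rme^{-2\pi\rmi\tau(\lambda)\chi(\pm\zeta)}-1}{\rho(\lambda)}\,
\rme^{-2\tau(\lambda)\Lambda(\zeta)} .
\]
Regard $\lambda$ and $\zeta$ in them as independent. They are holomorphic in
$\lambda$, by (a). Uniformly in $\lambda$, they grow at most polynomially in
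$\zeta$, and their jumps across the rungs are $\rmO(|\Imag\zeta|^{1/2})$. We
expand them to first order in $\lambda$ and then put $\lambda=\eps\zeta$.

Pass to the variable $\zeta$ and take out $K$, which produces the factor
$\eps^{N^2}K^{-N}$. The expansions above show that in $|\zeta|\le\delta/\eps$
the two measures become
\begin{equation}\label{eq:expand}
\mu_0+\mu_1+\rmO(\eps^2\ln^2\eps)\,\mu_*,\qquad
m_0+m_1+\rmO(\eps^2\ln^2\eps)\,m_* ,
\end{equation}
with the fixed admissible pair
\[
\mu_*=|\Imag\zeta|^{1/2}\rme^{-|\zeta|^2/4}|\rmd\zeta|\ \text{ on }T\cup-T,
\qquad m_*=\rme^{-|\zeta|^2/4}|\rmd\zeta|\ \text{ on }\Sigma .
\]
Here $\mu_0,m_0$ are obtained by setting $\lambda=0$ and $\Theta=0$. The
first-order terms $\mu_1,m_1$ have densities $\rmO(\eps\ln\eps)$ with respect to
$\mu_*,m_*$. The reflection $\zeta\mapsto-\zeta$ preserves $\mu_0,m_0$ and
reverses the sign of $\mu_1,m_1$.

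By (c), discarding the parts in $|\zeta|>\delta/\eps$ changes $Z_N$ by
$\rmO(\eps^2)$. Indeed, we may apply Lemma~\ref{lem:entire} with $\mu_*,m_*$
inside the disc and with $\eps^{-2}$ times the variations of these parts
outside it. After this, \eqref{eq:expand} holds on the whole of $T\cup-T$ and
$\Sigma$, because the tails of $\mu_j,m_j$ fit into the error terms.

Since $\Phi$ is invariant under the reflection, the derivative of $Z_N$ at
$(\mu_0,m_0)$ in the direction $(\mu_1,m_1)$ equals its own negative. It
therefore vanishes, and Lemma~\ref{lem:entire} gives
\[
Z_N[\tilde\mu,\tilde m]=\eps^{N^2}K^{-N}
\bigl(Z_N[\mu_0,m_0]+\rmO(\eps^2\ln^2\eps)\bigr).
\]
Finally, $Z_N[\mu_0,m_0]$ is a universal entire function of the two numbers
$\rho(0)$ and $(\tau/\rho)(0)$. Call it $F_N(\tau_0)$ when $\rho(0)=1$. At
fixed $\tau_0$ we have $\mu_0\propto1/\rho(0)$ and $m_0\propto\rho(0)$, so in
general it equals $F_N(\tau_0)/\rho(0)^N$.
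\end{proof}

\subsection{The constant}

\begin{proposition}\label{prop:const}
For all $\tau\in\mathbb C$ and $N\in\mathbb Z$ we have
$\rme^{P(\tau)}F_N(\tau)=\rmi^N\Gcal(\tau-N)$.
\end{proposition}

\begin{proof}
We evaluate one gas in two ways. Put $z=1+\rme^{\rmi\pi/4}\lambda$. Let
$\gamma$ be a closed curve that encircles $z=0$ positively, meets $[0,\infty)$
only at $z=1$, and follows the real $\lambda$-axis near that point. For a large
integer $n$ take
\begin{equation}
w=z^{-n}\rme^{n(z-1)},\qquad \Lcal=\frac{\tau}{2\pi\rmi}\ln(-z),
\end{equation}
with the principal logarithm. Then $\Lcal_\ell-\Lcal_r=\tau$, and (a) holds
with $x=n$, $\rho=1$, $g=0$ and $u=\rmi(z-1-\ln z)$. Here $\phi(0)=1$ and
$\eps=n^{-1/2}$. Working in the variable $z$, consider $Z_N[\mu,w]$ for
\begin{equation}\label{eq:model}
\mu=\mu_{\rm out}-(1/w)^\downarrow+\mu_{\rm in}-(1/w)^\uparrow .
\end{equation}
The measure $\mu_{\rm out}$ is $(-z)^{-\tau}w^{-1}\rmd z/2\pi\rmi$ on a loop
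from $+\infty$ around $\gamma$. The measure $\mu_{\rm in}$ is
$(-z)^{\tau}w^{-1}\rmd z/2\pi\rmi$ on a loop inside $\gamma$ that leaves $0$
along the upper side of the cut $(0,1)$, goes around $0$, and returns along the
lower side. Both loops are positively oriented.

\smallskip\noindent\emph{Exact evaluation.}
The last two terms of \eqref{eq:model} do not contribute, as their contours can
be shrunk to $0$. In $w\,\rmd q$ and in $(1/w)^\downarrow$, replace $z^n$ for
the moment by $\prod_{j=1}^n(z-y_j)$, with distinct small $y_j$. Let $\omega_j$
be the residue of the new $w$ at $y_j$.

The $q$-integrals place the $q$-variables on distinct points $y_j$, with
weights $\omega_j$. A variable $p$ integrated against $-(1/w)^\downarrow$ then
meets a simple pole at each occupied $y_j$. By \eqref{eq:factor}, taking the
residue removes both variables from $\Phi$ and leaves the factor $-1/\omega_j$.
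So the terms in which $y_j$ carries such a pair cancel the terms in which it is
empty. Only those terms survive in which every $y_j$ carries an unpaired $q$,
and $M=n+N$ variables are integrated against $\mu_{\rm out}$.

We have
$\prod_j\omega_j\prod_{i<j}(y_i-y_j)^2=(-1)^{n(n-1)/2}\prod_j\rme^{n(y_j-1)}$.
Let $y_j\to0$. Andr\'eief's identity, \eqref{eq:hankel} and \eqref{eq:gammadet}
give
\begin{align*}
Z_N[\mu,w]&=(-1)^{n(n-1)/2}\rme^{-n^2}
\det_{0\le j,k<M}\Bigl[\int z^{j+k-2n}\rmd\mu_{\rm out}\Bigr]\\
&=(-1)^{n(n-1)/2}\rme^{nN}
\det_{0\le j,k<M}\Bigl[\frac{n^\tau(-n)^{n-1-j-k}}{\Gamma(\tau+n-j-k)}\Bigr]\\
&=(-1)^{N(N+1)/2}\rme^{nN}n^{Mt}\,\frac{G(1+t)\,G(n+N+1)}{G(n+\tau+1)},
\qquad t=\tau-N .
\end{align*}
By \eqref{eq:Gasy},
\begin{equation}\label{eq:way1}
Z_N[\mu,w]=\rme^{n\tau}n^{-t^2/2}
\bigl[(-1)^{N(N+1)/2}G(1+t)(2\pi)^{-t/2}+\rmo(1)\bigr].
\end{equation}

\smallskip\noindent\emph{Asymptotic evaluation.}
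Interpolate $\Lcal$ across the window as before, and put
$a=\rme^{-2\pi\rmi\Lcal_\ell}$, $b=\rme^{2\pi\rmi\Lcal_r}$. Then
\[
\mu-\mu_L=\bigl[\mu_{\rm out}-(c/w)^\downarrow\bigr]
+\bigl[\mu_{\rm in}-(c^{-1}/w)^\uparrow\bigr].
\]
The rays of $\pm\eps T$ lie on the real $z$-axis. Lay each loop along the two
sides of its ray and along the displaced copy of $\gamma$. Outside the window
$c=(-z)^{-\tau}$, so the parts along $\gamma$ cancel there. What remains is
$((a-c)/w)^\downarrow$ on $\eps T$ and $((b-c^{-1})/w)^\uparrow$ on $-\eps T$,
where the second ray ends at $z=0$.

Apply Proposition~\ref{prop:key}, and move the contour of $\tilde w$ to
$\eps\Sigma$. The rays of $\eps\Sigma$ are vertical in the $z$-plane. We follow
them to $\Imag z=\pm1$ and close the contour along these two lines and
$\Real z=-1$. Then (b) holds. So does (c), because away from $z=1$ the function
$\Real(z-1-\ln z)$ is positive on $(0,\infty)$ and negative on the boundary of
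the square with corners $\pm1\pm\rmi$.

By Cauchy's formula, $\ln\alpha$ equals $\tau\ln(1-z)$ inside $\gamma$ and
$\tau\ln(1-1/z)$ outside. The function $\beta$ is the mean of the two. Hence
\[
\ln\varkappa=-\frac{\rmi\pi\tau}4,\qquad \int_\gamma\beta\,\frac{\rmd z}z=0,\qquad
\int_\gamma\Lcal\,\rmd\ln w
=\frac{n\tau}{2\pi\rmi}\int_\gamma\ln(-z)\Bigl(1-\frac1z\Bigr)\rmd z=n\tau .
\]
The change from $z$ to $\lambda$ produces the factor $\rme^{\rmi\pi N^2/4}$.
Proposition~\ref{prop:local} now gives
\begin{equation}\label{eq:way2}
Z_N[\mu,w]=\rme^{n\tau}n^{-t^2/2}\,\rme^{\rmi\pi(N^2+2N\tau-\tau^2)/4}
\bigl[\rme^{P(\tau)}F_N(\tau)+\rmo(1)\bigr].
\end{equation}
Comparison of \eqref{eq:way1} and \eqref{eq:way2} proves the claim.
\end{proof}

Inserting Propositions~\ref{prop:local} and~\ref{prop:const}, with $N=0$, into
\eqref{eq:Dnopoles} completes the proof of Theorem~\ref{thm:1}.

\section{The case of poles on the real axis}\label{sec:poles}

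\subsection{Dynamical case}

If there are poles, the deformations of Section~\ref{sec:contours} cross them.
The contours of $\sigma_a$ and $\sigma_b$ cross $\Scal^+$, and that of
$\tilde w$ crosses $\Scal^-$. A contour leaves behind a point mass equal to the
residue when it moves up, and to minus the residue when it moves down. By
\eqref{eq:odd}, $\alpha_L(s)=\alpha(s)(1+\rmO(\eps^2))$. So \eqref{eq:far} and
\eqref{eq:h} show that in all four cases the mass at $s$ is
$-h_s(1+\rmO(\eps^2))$.

A point mass is occupied at most once, since $\Phi$ vanishes when two variables
of the same kind coincide. Let $I$ and $J$ be the sets of occupied poles. By
\eqref{eq:factor},
\[
D=\rme^S\sum_{I\subset\Scal^+}\sum_{J\subset\Scal^-}\Phi(I;J)
\prod_{s\in I\cup J}(-h_s)\;\bigl(1+\rmO(\eps^2)\bigr)\,
Z_{|J|-|I|}\bigl[r_{IJ}^2\tilde\mu,\,r_{IJ}^{-2}\tilde m\bigr].
\]
The measures in the last factor satisfy (a)--(c), with $r_{IJ}^2\phi$ in place
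of $\phi$. Hence \eqref{eq:Zasy} applies to each of these factors. Together
with \eqref{eq:Sasy} and Proposition~\ref{prop:const}, this proves
Theorem~\ref{thm:2}.

\subsection{Static case}

By Appendix~\ref{app:conv}, the limit in \eqref{eq:thm3} is the series
\eqref{eq:D} with $u=u_\infty$. Now $\Lcal$ has no jump, so we take $L=\Lcal$
and need no window. The proof of Proposition~\ref{prop:D} uses only divided
differences of $H$, and it applies with both half-lines displaced upwards. The
limit thus equals $\rme^SZ_0[\sigma_b^\uparrow,\tilde w]$, with the first line
of \eqref{eq:far} valid everywhere.

Move $\sigma_b$ to $\R+\rmi\delta$. This leaves point masses $-h_s$ on
$\Scal^+$ and a continuous part with density $\rmO(\rme^{-c_0\delta x})$. Next
let the detours in the contour of $\tilde w$ pass below all poles. This leaves
point masses $-h_s$ on $\Scal^-$ and a measure of total variation $\rmO(1)$. By
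Lemma~\ref{lem:entire}, dropping the continuous part of the first measure costs
$\rmO(\rme^{-c_0\delta x})$.

The series is now a finite sum, and its integrands are $\rmO(q_j^{-2})$ at
infinity. A shift to $\R-\rmi\delta$ shows that each term that still contains an
integral is $\rmO(\rme^{-c_0\delta x})$. By \eqref{eq:A}, the other terms add up
to $\det(1-A)$.

It remains to identify $\rme^S$. We have $w=(a-1)(\rme^{-2\pi\rmi\nu}-1)/\phi$.
In the variable $y=\Lcal(\lambda)$, the integral $\int_\Ccal\Lcal\,\rmd\ln(a-1)$
is that of $y\,\rmd\ln(\rme^{-2\pi\rmi y}-1)$ over a closed path. This form is
regular at $0$ and has integer residues, so the integral lies in
$2\pi\rmi\mathbb Z$. Hence $\rme^S$ is the prefactor in \eqref{eq:thm3}, and
Theorem~\ref{thm:3} is proved.

\section{Discussion}

We have derived the three theorems and the conjecture of \cite{GKM} from one
exact identity and the ordinary saddle-point method. The saddle point is never
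moved, and no asymptotic expansion is differentiated or integrated. For this
reason we need no information on $\tau$ away from $\lambda_0$. Since no
operator is inverted, the bound $|\Real\tau_0|<1/2$ only serves to order the
terms of \eqref{eq:thm2}. The coefficients $b_{12}$ and $b_{21}$, which in
\cite{GKM} come from the parametrix, appear here as ratios of Barnes functions
at neighbouring charges.

Our estimates hold for fixed functional parameters. They are not uniform when
a pole approaches the saddle point, and we have not considered the more slowly
decaying functions $\vartheta$ that are allowed in \cite{LZWQ}.

\appendix

\section{Special functions}

We use the following classical facts \cite[\S\S5.9, 5.17]{DLMF}. On a
positively oriented loop from $+\infty$ around $0$, Hankel's formula reads
\begin{equation}\label{eq:hankel}
\int(-z)^{-t}\rme^{-nz}\frac{\rmd z}{2\pi\rmi}=-\frac{n^{t-1}}{\Gamma(t)} .
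\end{equation}
The Barnes function is entire, with $G(1)=1$ and $G(1+t)=\Gamma(t)G(t)$. For
fixed $t$ and $n\to\infty$, its Stirling expansion gives
\begin{equation}\label{eq:Gasy}
\frac{G(n+t+1)}{G(n+1)}=(2\pi)^{t/2}\,(n/\rme)^{nt}\,n^{t^2/2}\,(1+\rmo(1)).
\end{equation}
We also need the evaluation
\begin{equation}\label{eq:gammadet}
\det_{0\le j,k<M}\Bigl[\frac1{\Gamma(t+M-j-k)}\Bigr]
=(-1)^{M(M-1)/2}\,\frac{G(M+1)\,G(1+t)}{G(M+t+1)} .
\end{equation}
To prove it, reverse the order of the columns. The entries become
$1/\Gamma(t+1+k-j)$, which is $1/\Gamma(t+1+k)$ times a monic polynomial in $k$
of degree $j$. Vandermonde's formula then gives
$\prod_{k<M}k!/\Gamma(t+1+k)$.

\section{Convergence of the Fredholm series and the static limit}
\label{app:conv}

Fix $x$ and put $\varsigma=\sin\pi\nu$ and
$f=\frac\rmi2\rme^{\rmi\pi\nu}\phi$, so that $H=f/\varsigma-C_-\phi$. The
derivatives of $\nu$, $g$ and $\vartheta$ are bounded on $\R$ by Cauchy's
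estimates. Hence
\[
\varsigma(\lambda)\varsigma(\lambda')\,(f/\varsigma)[\lambda,\lambda']
=\varsigma(\lambda')f[\lambda,\lambda']-f(\lambda')\varsigma[\lambda,\lambda']
=\rmO(U(\lambda)).
\]
In particular, the kernel is regular at the zeros of $\varsigma$. The other
part of $H$ contributes
\begin{equation}\label{eq:Cdiff}
(C_-\phi)[\lambda,\lambda']=\frac1{2\pi\rmi}\int_\R
\frac{\phi(y)\,\rmd y}{(y-\lambda+\rmi0)(y-\lambda'+\rmi0)} .
\end{equation}
Split $\phi$ smoothly into a part supported within distance $d$ of
$\{\lambda,\lambda'\}$ and a part that vanishes within distance $d/2$. The
second part contributes $\rmO(1)$. The first has $C^2$-norm
$\rmO(U(\lambda)+U(\lambda'))$, and this bounds the derivative of its Cauchy
transform. By Assumption~(3), the symmetrized kernel is therefore
$\rmO(\vartheta^{1/4}(\lambda)\vartheta^{1/4}(\lambda'))$. Hadamard's
inequality bounds the $l$th integrand in \eqref{eq:D} by
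$C^ll^{l/2}\prod_j\vartheta^{1/2}(q_j)$. So the series converges absolutely, and
we have a majorant for dominated convergence.

The function $\vartheta u'$ is integrable by Assumption~(3). So is $\vartheta'$,
because a non-negative function satisfies
$(\vartheta')^2\le2\vartheta\sup|\vartheta''|$.

In the setting of Theorem~\ref{thm:3} the majorant is uniform in $\lambda_0$.
The zeros of $\vartheta$ are isolated, so Assumption~(3) also bounds $u'$ and
$u''$ on compact intervals, uniformly in $\lambda_0$. By the Arzel\`a--Ascoli
theorem, $u\to u_\infty$ locally in $C^{1,1/2}$. In particular
$\vartheta u_\infty'$ is integrable. As $\phi$ is uniformly bounded on $\R$, the
kernel converges pointwise, including the term \eqref{eq:Cdiff} and the
diagonal. Hence $D$ tends to the series \eqref{eq:D} with $u=u_\infty$, in
which the divided difference of $C_-\phi$ is given by \eqref{eq:Cdiff}.

\end{document}
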